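\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\valpha}{\check\alpha}
\newcommand{\la}{\langle}
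\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\height}{ht}

\title{Equivariant spaces of matrices of arbitrary constant corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the equivariant spaces of matrices of constant rank between two irreducible representations of a connected reductive group in characteristic zero, with no restriction on the corank. They are the Cartan products, families indexed by certain paths in the Dynkin diagram, and one sporadic example for $G_2$. This extends the corank one classification of Boralevi, Faenzi and Fr\u a\c til\u a and answers a question of Landsberg and Manivel.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_1$ and $V_2$ be finite dimensional vector spaces. A subspace $V\subset\Hom(V_1,V_2)$ is a \emph{space of matrices of constant rank} if the rank takes a single value on $V\setminus\{0\}$. In that case the tautological morphism
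\[
V_1\otimes\cO_{\bP(V)}\to V_2\otimes\cO_{\bP(V)}(1)
\]
has locally free kernel, image and cokernel. This link with vector bundles has guided the subject since the work of Sylvester \cite{Syl}, Westwick \cite{Wes} and Eisenbud--Harris \cite{EH}.

\smallskip

Representation theory is a natural source of examples: one takes for $V_1$ and $V_2$ irreducible modules over a reductive group $G$, and for $V$ a submodule. Spaces of this kind occur in Faenzi's study of $\SL_2$-equivariant instantons \cite{Fae}, and Boralevi, Faenzi and Lella \cite{BFL} constructed examples of corank one in which $V$ is a space of symmetric forms. Landsberg and Manivel \cite{LM} noted that the rank is constant whenever $V$ is the natural representation of a general linear or symplectic group, and asked when it is constant in general \cite[Question 4]{LM}.

Boralevi, Faenzi and Fr\u a\c til\u a \cite{BFF} settled the case of corank one. Write $V(\lambda)$ for the irreducible module of highest weight $\lambda$. They proved that, up to transposition, $V(\nu)\subset\Hom(V(\mu),V(\lambda))$ has constant corank one exactly when $\nu$ is a multiple of a fundamental weight $\omega_i$, $\mu$ is a multiple of $\nu$, and $\lambda=\mu+\nu-\alpha_i$. They left higher corank open even for $\SL_2$, where computer experiments led them to expect no further examples.

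\smallskip

We give the classification in every corank. We may assume that $G$ is semisimple and simply connected (see \S\ref{ss:conv}). We put $\mu_i=\la\mu,\valpha_i\ra$, and we write $\height$ for the linear form on weights that equals $1$ on every simple root.

\begin{definition}
A \emph{tail} of a dominant weight $\nu$, of \emph{index} $d$, is a path $(i_1,\dots,i_k)$ of distinct nodes of the Dynkin diagram of one of the following two kinds.
\begin{itemize}
\item $k=1$ and $\nu=d\omega_{i_1}$ with $d\ge1$.
\item $k\ge2$, $\nu=\omega_{i_1}$, none of $i_1,\dots,i_{k-1}$ has a neighbour outside the path, and
\[
|\alpha_{i_1}|^2=\dots=|\alpha_{i_{k-1}}|^2=d\,|\alpha_{i_k}|^2\quad\text{with } d\in\{1,2,3\}.
\]
\end{itemize}
\end{definition}

The tails with $k\ge2$ are listed in \S\ref{ss:list}.

\begin{theorem}\label{T:main}
Let $V\subset\Hom(V(\mu),V(\lambda))$ be a non-zero $G$-submodule, and assume $\height\mu\le\height\lambda$. Then $V$ has constant rank if and only if $V\simeq V(\nu)$ is irreducible and one of the following holds.
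\begin{enumerate}
\item[(a)] $\lambda=\mu+\nu$.
\item[(b)] $\lambda=\mu+\nu-\alpha_{i_1}-\dots-\alpha_{i_k}$ for a tail $(i_1,\dots,i_k)$ of $\nu$, and $\mu_{i_k}$ is a positive multiple of the index of this tail.
\item[(c)] $V$ is the $7$-dimensional representation of a factor of $G$ of type $G_2$, $\lambda=\mu$, and the restriction of $\mu$ to this factor is $2\nu$.
\end{enumerate}
For all dominant $\nu$ and $\mu$ as in \textup{(a)}, \textup{(b)} or \textup{(c)}, the weight $\lambda$ is dominant and $V(\nu)$ occurs exactly once in $\Hom(V(\mu),V(\lambda))$.
\end{theorem}

\begin{remark}
Dual modules have highest weights of the same height, so the inequality $\height\mu\le\height\lambda$ can always be achieved by transposing.
\end{remark}

In case (a) the non-zero matrices are injective. For $G=G_2$, case (c) is a $7$-dimensional space of skew-symmetric $27\times27$ matrices of constant rank $18$. In case (b) we determine the kernel.

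\begin{theorem}\label{T:res}
In case \textup{(b)}, let $d$ be the index and $\gamma_j=\nu-\alpha_{i_1}-\dots-\alpha_{i_j}$. Put $p_j=\mu_{i_j}+1$ for $1\le j<k$ and $p_k=\mu_{i_k}/d$. Define $\mu^k=\mu$ and $\mu^{j-1}=\mu^j-p_j\gamma_{j-1}$. Then there is an equivariant exact sequence on $\bP(V)$
\[
0\to V(\mu^0)\otimes\cO(-p_1-\dots-p_k)\to\dots\to V(\mu^{k-1})\otimes\cO(-p_k)\to V(\mu)\otimes\cO\to V(\lambda)\otimes\cO(1).
\]
In particular, every non-zero element of $V$ has kernel of dimension $\sum_{j=0}^{k-1}(-1)^{k-1-j}\dim V(\mu^j)$.
\end{theorem}

The spaces of \cite{BFF} are those with $k=1$ and $\mu^0=0$. For $\SL_2$, Theorem~\ref{T:main} confirms the expectation stated there (Corollary~\ref{C:sl2}).

\smallskip

The direct implication rests on one observation: constant rank forces $\lambda-\mu$ to be the only weight of $V$ of its height. This leaves the tails and five configurations in rank at most three, which we treat one at a time. For the converse we add a node to the Dynkin diagram and use the Garland--Lepowsky resolution \cite{GL} over the resulting Kac--Moody algebra.

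Special cases of the complex in Theorem~\ref{T:res} are classical. For the natural representation of $\SL_n$ it is dual to the beginning of a pure resolution of Olver and Eisenbud--Fl\o ystad--Weyman, see \cite{EFW,SW}. When $V$ is the abelian nilradical of a parabolic subalgebra of a simple Lie algebra, it comes from Lepowsky's resolution \cite{Lep}. Kac--Moody resolutions have been used for other problems on free complexes by Weyman \cite{Wey}.

\subsection*{Organization of the paper}
Section~\ref{S:rec} collects the representation theory that we need. Section~\ref{S:main} contains the proofs of both theorems. Section~\ref{S:rem} gives examples and some questions.

\section{Recollection on representations}\label{S:rec}

The ground field is algebraically closed of characteristic zero and is denoted by $\bC$. The points of $\bP(V)$ are the lines in $V$.

\subsection{Roots and weights}\label{ss:conv}
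The centre of a connected reductive group acts on $\Hom(V(\mu),V(\lambda))$ by scalars. So nothing changes if we pass to the simply connected cover of the derived group, and from now on $G$ is semisimple and simply connected.

We fix a triangular decomposition $\fg=\fn^-\oplus\mathfrak t\oplus\fn$, with simple roots $\alpha_i$ $(i\in I)$, half sum of positive roots $\rho$, and an invariant form $(\,,\,)$ that is positive on roots. For a positive root $\delta$ we write $e_\delta,f_\delta$ for root vectors of weights $\delta,-\delta$. A generator of a one-dimensional weight space $V_\delta$ is denoted by $v_\delta$. Recall that
\begin{equation}\label{eq:pres}
V(\mu)\simeq\cU(\fn^-)\Big/\sum_{i\in I}\cU(\fn^-)f_{\alpha_i}^{\mu_i+1}.
\end{equation}

For $J\subset I$ let $Q_J$ be the lattice spanned by the $\alpha_j$, $j\in J$, and let $G_J\subset G$ be the corresponding semisimple subgroup. The sum $V_J(\mu)$ of the weight spaces of $V(\mu)$ with weights in $\mu+Q_J$ is an irreducible $G_J$-module. It is the joint kernel of the $e_\delta$ with $\delta\notin Q_J$.

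\begin{lemma}\label{L:top}
Let $\varphi\colon V\to\Hom(V(\mu),V(\lambda))$ be a non-zero morphism of $G$-modules. Then $\varphi(v)v_\mu=v_\lambda$ for some $v\in V_{\lambda-\mu}$. In particular, $\varphi$ is unique up to a scalar if $\dim V_{\lambda-\mu}=1$.
\end{lemma}
\begin{proof}
The module $V\otimes V(\mu)$ is generated by $V\otimes v_\mu$ under $\fn^-$. It maps onto $V(\lambda)$, and $v_\lambda\notin\fn^-V(\lambda)$.
\end{proof}

\subsection{Representations of $\SL_2$}\label{ss:sl2}
Let $S^n$ be the space of forms of degree $n$ in $x,y$, with $e=x\partial_y$, $f=y\partial_x$ and $h=[e,f]$. Setting $z=y/x$, we also view it as the space of polynomials of degree at most $n$.

For $0\le k\le\min(d,m)$ there is, up to a scalar, a unique embedding $\tau\colon S^d\to\Hom(S^m,S^{m+d-2k})$, the $k$-th transvectant. Put $r=m-k+1$. Then (see \cite[Chapter 5]{Olv})
\[
\tau(v)u=\sum_{i=0}^k\frac{(-1)^ib_i}{i!}\,v^{(i)}u^{(k-i)},\qquad b_0=1,\quad (d-i)b_{i+1}=(k-i)(r+i)b_i,
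\]
where $b_i=0$ for $i>k$. Put $u_a=z^a/a!$ for $a\ge0$ and $u_a=0$ for $a<0$. With $t^{\underline n}=t(t-1)\cdots(t-n+1)$, we get
\begin{equation}\label{eq:Q}
\tau(z^j)u_a=P_j(t)\,u_t,\qquad t=a-k+j,\qquad P_j(t)=\sum_i(-1)^i\binom jib_i\,t^{\underline{j-i}}.
\end{equation}
For instance $P_0=1$ and $P_1(t)=t-kr/d$.

\begin{lemma}\label{L:rec}
We have $P_j(t+1)=P_j(t)+jP_{j-1}(t)$ and
\[
(d-j)P_{j+1}=\big((d-2j)t+\kappa_j\big)P_j+j(t+k-j+1)(t-r-j+1)P_{j-1},
\]
where $\kappa_j=j(2j-1+r-k-d)-kr$ does not depend on $t$.
\end{lemma}
\begin{proof}
The series $H=\sum_jP_j(t)X^j/j!$ equals $(1+X)^tF$, where $F=\sum_i(-1)^ib_iX^i/i!$. This gives the first identity. The recursion for the $b_i$ says that
\[
X(1+X)F''+((1+r-k)X-d)F'-krF=0.
\]
Substituting $F=(1+X)^{-t}H$, we obtain
\[
X(1+X)^2H''+(1+X)\big((1+r-k-2t)X-d\big)H'+\big((t+k)(t-r)X+td-kr\big)H=0.
\]
The coefficient of $X^j/j!$ gives the second identity.
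\end{proof}

\subsection{Groups of rank two}\label{ss:rank2}
Let $G$ be simple of rank two and fix $i\in I$. The coefficient of $\alpha_i$ defines a grading $\fg=\bigoplus\fg_j$. For $M=V(\mu)$, let $M[j]$ be the sum of the weight spaces $M_\delta$ such that $\alpha_i$ has coefficient $j$ in $\mu-\delta$. We call $j$ the \emph{$\alpha_i$-depth}, and we denote by $\pi\colon M\to M[0]$ the projection.

Choose dual bases $(X_t)$ of $\fg_1$ and $(Y_t)$ of $\fg_{-1}$, and consider
\[
\fg_{-1}\otimes M[0]\xrightarrow{\ \mathsf a\ }M[1]\xrightarrow{\ \mathsf b\ }\fg_{-1}\otimes M[0],\qquad \mathsf a(Y\otimes u)=Yu,\quad \mathsf b(u)=\sum_tY_t\otimes X_tu.
\]
The map $\mathsf a$ is surjective and $\mathsf b$ is injective. By invariance of the form, $\mathsf{ba}=-\sum Z_l\otimes Z^l$ for dual bases of $\fg_0$. The $\fg_0$-module $\fg_{-1}\otimes M[0]$ is multiplicity free, and its highest weights have the form $\mu-\theta$ with $\theta$ a root of $\fg_1$. Expressing $\sum Z_l\otimes Z^l$ through the Casimir element of $\fg_0$, we find that $\mathsf{ba}$ acts on the summand of highest weight $\mu-\theta$ by
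\begin{equation}\label{eq:c}
c_\theta=(\mu+\rho,\theta)-\tfrac12(\theta,\theta).
\end{equation}
This number is positive if $\theta\ne\alpha_i$.

Let $U=\exp\fg_{>0}$ and $R=\bC[U]$, graded so that exponential coordinates on $\fg_j$ have degree $j$. For $u\in M$ put $F_u(g)=\pi(g^{-1}u)$. Since $M^U=M[0]$, this embeds $M[j]$ in $R_j\otimes M[0]$, equivariantly for $\fg_0$. For a function $F$ on $U$, let $\nabla F(g)=\sum_tY_t\otimes\frac{d}{d\varepsilon}F(g\exp\varepsilon X_t)|_{\varepsilon=0}$. The next formula is an instance of a first order invariant differential pairing, compare \cite{Kro}.

\begin{lemma}\label{L:diff}
Let $\nu=\omega_i$, let $\theta\neq\alpha_i$ be a root of $\fg_1$, and let $\varphi\colon V(\nu)\to\Hom(M,V(\lambda))$ be a non-zero morphism, where $\lambda=\mu+\nu-\theta$. Let $\sigma$ be the projection of $\fg_{-1}\otimes M[0]$ onto its summand of highest weight $\mu-\theta$. For $v\in V(\nu)$ write $A_v\in R$ for the scalar function $F_v$. After rescaling $\varphi$, we have
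\begin{equation}\label{eq:diff}
F_{\varphi(v)u}=A_v\,\sigma(\nabla F_u)-s\,\sigma(\nabla A_v\otimes F_u),\qquad s=\frac{\la\mu+\rho,\check\theta\ra-1}{\la\nu,\check\theta\ra}.
\end{equation}
\end{lemma}
\begin{proof}
The part of total depth one of $V(\nu)\otimes M$ is a quotient of two copies of $v_\nu\otimes\fg_{-1}\otimes M[0]$. It maps onto $V(\lambda)[0]$, so the summand defining $\sigma$ exists.

Let $B(v\otimes u)$ be the value at $1\in U$ of the right hand side of \eqref{eq:diff}. The map $B\colon V(\nu)\otimes M\to V(\lambda)[0]$ is $\fg_0$-equivariant and vanishes outside total depth one. For $Y\in\fg_{-1}$ and $u\in M[0]$,
\[
B(v_\nu\otimes Yu)=-c_\theta\,\sigma(Y\otimes u),\qquad B(Yv_\nu\otimes u)=s\,(\nu,\theta)\,\sigma(Y\otimes u).
\]
As $s(\nu,\theta)=c_\theta\ne0$, the map $B$ is non-zero and kills $\fg_{<0}(V(\nu)\otimes M)$. By Frobenius reciprocity it is the composite of $\pi$ with a $G$-morphism to $V(\lambda)$. Since $\dim V(\nu)_{\nu-\theta}=1$, Lemma~\ref{L:top} shows that this morphism is a multiple of $\varphi$. This proves \eqref{eq:diff} at the identity. Replacing $v,u$ by $g^{-1}v,g^{-1}u$ gives it at every $g\in U$.
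\end{proof}

\subsection{The Garland--Lepowsky resolution}
Let $\tilde\fg$ be a symmetrizable Kac--Moody algebra whose diagram is obtained from that of $\fg$ by adding a node $0$. Grade it by the coefficient of $\alpha_0$ and put $\fv=\tilde\fg_{<0}$. Let $W\subset\widetilde W$ be the two Weyl groups, and put $w\cdot\Lambda=w(\Lambda+\tilde\rho)-\tilde\rho$. If a weight $\eta$ restricts to a dominant weight $\bar\eta$ of $\fg$, we denote by $N(\eta)\simeq\cU(\fv)\otimes V(\bar\eta)$ the generalized Verma module of highest weight $\eta$.

\begin{theorem}[{\cite[Theorem 8.7]{GL}, see also \cite[\S9.1]{Kum}}]\label{T:GL}
Let $L(\Lambda)$ be the integrable $\tilde\fg$-module of dominant integral highest weight $\Lambda$. There is an exact sequence of $\tilde\fg$-modules
\[
\dots\to E_1\to E_0\to L(\Lambda)\to0
\]
in which $E_j$ has a finite filtration with quotients $N(w\cdot\Lambda)$, one for each $w$ of length $j$ that is shortest in its coset $Ww$.
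\end{theorem}

\section{The main result}\label{S:main}

Throughout this section $\varphi\colon V\hookrightarrow\Hom(V(\mu),V(\lambda))$ is an inclusion of non-zero $G$-modules, and
\[
\gamma=\lambda-\mu,\qquad K_v=\ker\varphi(v).
\]
Every element of $G$ or $\fg$ that preserves the line $\bC v$ also preserves $K_v$. For a tail $(i_1,\dots,i_k)$ of $\nu$ of index $d$, the weights $\gamma_j=\nu-\alpha_{i_1}-\dots-\alpha_{i_j}$ satisfy
\begin{equation}\label{eq:tail}
\gamma_{j-1}=\omega_{i_j}-\omega_{i_{j-1}}\quad(1\le j<k),\qquad\gamma_{k-1}=d\omega_{i_k}-\omega_{i_{k-1}},
\end{equation}
with the convention $\omega_{i_0}=0$.

\subsection{The direct implication}

We first show that constant rank passes to graded pieces. Then we examine five configurations for the groups of types $A_1$, $B_3$ and $G_2$. Finally we reduce the general case to these.

\begin{lemma}\label{L:graded}
Suppose that $V$ has constant rank. Grade all $G$-modules by a homomorphism from the weight lattice to an abelian group. If $v,v'\in V$ are non-zero and homogeneous of the same degree, then $K_v$ and $K_{v'}$ have the same dimension in each degree.
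\end{lemma}
\begin{proof}
Let $v$ vary in the projectivization of a homogeneous piece of $V$. The dimensions of the graded pieces of $K_v$ are upper semicontinuous and have constant sum, so each of them is constant.
\end{proof}

\begin{lemma}\label{L:key}
Suppose that $V$ has constant rank.
\begin{enumerate}
\item The weight $\gamma$ has multiplicity one in $V$, and no other weight of $V$ has the same height. The module $V$ is irreducible and occurs exactly once in $\Hom(V(\mu),V(\lambda))$.
\item For $J\subset I$, the $G_J$-module $V_J=\bigoplus_{\delta\in\gamma+Q_J}V_\delta$ embeds in $\Hom(V_J(\mu),V_J(\lambda))$ as a space of constant rank.
\end{enumerate}
\end{lemma}
\begin{proof}
Grade by height, and let $V'$ be the piece of $V$ of height $\height\gamma$. Elements of $V'$ map $\bC v_\mu$ to $\bC v_\lambda$. By Lemma~\ref{L:top} some element of $V'$ does not kill $v_\mu$, so by Lemma~\ref{L:graded} no non-zero element of $V'$ does. Hence $\dim V'=1$. By Lemma~\ref{L:top} every irreducible summand of $V$ has the weight $\gamma$, so there is only one summand. The same lemma gives the multiplicity.

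For (2), grade by the weight lattice modulo $Q_J$. The rank of $\varphi(v)$ on $V_J(\mu)$ is constant for $v\in V_J\setminus\{0\}$, and it is non-zero by Lemma~\ref{L:top}.
\end{proof}

\subsubsection{The group $\SL_2$}

\begin{proposition}\label{P:sl2}
Suppose that the $k$-th transvectant $\tau\colon S^d\to\Hom(S^m,S^{m+d-2k})$ has constant rank, with $k\ge1$. Then $d$ divides $k(m-k+1)$, and $k=1$ or $k\ge d-1$.
\end{proposition}
\begin{proof}
We use the notation of \S\ref{ss:sl2}. Since $\tau(1)=\partial_z^k$, all kernels have dimension $k$. By \eqref{eq:Q}, this holds for $\tau(z)$ only if the root $kr/d$ of $P_1$ is an integer.

Assume now that $2\le k\le d-2$. The kernel of $\tau(z^2)$ has dimension $k$, so $P_2$ has two distinct integer roots $t,t'$ with $0\le t,t'\le r+1$. The corresponding kernel vector for $t$ is $u_a$, where $a=t+k-2$. Every element of the image of $\tau(z^2)$ has zero coefficient on $u_t$.

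\emph{Step 1: $P_3(t)\ne0$.} We have
\[
P_2(r+1)=r(r+1)\frac{(d-k)(d-k-1)}{d(d-1)}\ne0,
\]
so $t\ne r+1$. If $P_3(t)=0$, Lemma~\ref{L:rec} with $j=2$ gives $P_1(t)=0$, and then with $j=1$ it gives $t=r$. But the root of $P_1$ is $kr/d<r$.

\emph{Step 2: we have}
\begin{equation}\label{eq:second}
P_4(t+2)P_2(t-2)+P_4(t)P_2(t+2)=0.
\end{equation}
The kernels form a vector bundle, so $u_a$ extends to a formal series $u_a+\varepsilon g_1+\varepsilon^2g_2+\cdots$ killed by $\tau(z^2)+\varepsilon\tau(1+z^4)$. Let $c_\pm$ be the coefficient of $u_{a\pm2}$ in $g_1$, taken to be zero if $a\pm2\notin[0,m]$. The coefficients of $\varepsilon u_{t+2}$ and $\varepsilon^2u_t$ give
\begin{equation}\label{eq:cpm}
P_2(t+2)c_++P_4(t+2)=0,\qquad c_++P_4(t)c_-=0.
\end{equation}
If $t\ge2$, the coefficient of $\varepsilon u_{t-2}$ gives $P_2(t-2)c_-+1=0$, and \eqref{eq:second} follows.

If $t<2$, we claim that $P_4(t)=0$. When $a<2$ we have $t<4-k$, and every term of $P_4(t)$ in \eqref{eq:Q} vanishes. When $a\ge2$, the vector $u_{a-2}$ lies in the kernel of $\tau(z^2)$. Extending it to first order shows that $\tau(1+z^4)u_{a-2}=P_4(t)u_t$ lies in the image of $\tau(z^2)$, which proves the claim. Now \eqref{eq:cpm} gives $P_4(t+2)=0$, so \eqref{eq:second} holds in this case too.

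\emph{Step 3.} Put $\Delta=t-t'$. Then $P_2(t+2)=2(\Delta+2)$ and $P_2(t-2)=-2(\Delta-2)$. By Lemma~\ref{L:rec},
\[
P_4(t+2)=P_4(t)+8P_3(t),\qquad (d-3)P_4(t)=\big((d-6)t+\kappa_3\big)P_3(t).
\]
So \eqref{eq:second} reads $P_4(t)=2(\Delta-2)P_3(t)$, and Step 1 yields
\[
(d-6)t+\kappa_3=2(d-3)(\Delta-2).
\]
The same equation holds with $(t,\Delta)$ replaced by $(t',-\Delta)$. Subtracting, we get $(d-6)\Delta=4(d-3)\Delta$. Hence $d=2$, a contradiction.
\end{proof}

\subsubsection{Two configurations in types $B_3$ and $G_2$}
In types $C_2$, $B_3$ and $G_2$ we denote by $\alpha$ the short simple root and by $\beta$ its long neighbour. We put
\[
m=\la\mu,\valpha\ra,\qquad q=\la\mu,\check\beta\ra.
\]
The following lemma does not assume constant rank.

\begin{lemma}\label{L:heis}
Let $G$ be of type $C_2$ or $G_2$, $V=V(\omega_\alpha)$ and $\gamma=\omega_\alpha-\alpha-\beta$. Put $v=v_{\gamma-\alpha}$. Consider the subspace of $K_v$ killed by $e_\beta$ and, in type $G_2$, also by $e_{3\alpha+\beta}$ and $e_{3\alpha+2\beta}$. Its weights have multiplicity one and are of the form
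\[
\mu-n\alpha-l(2\alpha+\beta),\qquad n\ge0,\quad l\ge q.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:diff} with $\alpha_i=\alpha$ and $\theta=\alpha+\beta$. We have $s=m+2q+2$ in type $C_2$ and $s=m+3q+3$ in type $G_2$, so $s\ge q$.

Let $u\neq0$ be a weight vector of the subspace. Then $F=F_u$ is a function on the three-dimensional Heisenberg group $U/\exp\fg_3$. Take exponential coordinates $x_1,x_2,z$ of weights $-\alpha$, $-\alpha-\beta$, $-2\alpha-\beta$, scaled so that the components of $\nabla$ are $\nabla_1=\partial_{x_1}+x_2\partial_z$ and $\nabla_2=\partial_{x_2}-x_1\partial_z$. View $V(\mu)[0]$ as the space of forms of degree $q$ in variables $y_1,y_2$ that transform like $x_1,x_2$ under $\SL_2(\beta)$. Up to a scalar, $\sigma\nabla=\nabla_1\partial_{y_2}-\nabla_2\partial_{y_1}$. The function $A_v$ is $\SL_2(\beta)$-invariant of degree two, so it is a non-zero multiple of $z$. The equation $\varphi(v)u=0$ becomes
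\[
z\,\Omega F+(z\partial_z-s)\,\iota F=0,\qquad \Omega=\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1},\quad\iota=x_1\partial_{y_1}+x_2\partial_{y_2}.
\]
On forms of bidegree $(n,q)$, the Cayley operator $\Omega$ has kernel $S^{n+q}$. The polarization $\iota$ has kernel $S^{n-q}$ if $n\ge q$, and is injective otherwise.

Write $F=\sum_{j=l_0}^{l}z^jF_j$ with $F_{l_0},F_l\ne0$, and let $(n,q)$ be the bidegree of $F_l$. Then $F_{l_0}$ has bidegree $(n+2(l-l_0),q)$. Both are highest weight vectors of the same weight for $\SL_2(\beta)$.

The coefficient of $z^{l+1}$ gives $\Omega F_l=0$. So $F_l$ is a multiple of $x_1^ny_1^q$, and $u$ has weight $\mu-n\alpha-l(2\alpha+\beta)$. Thus the weight of a non-zero solution determines its leading term in $z$ up to a scalar, which proves multiplicity one.

The coefficient of $z^{l_0}$ gives $(l_0-s)\iota F_{l_0}=0$. So either $l_0=s$, or $n+2(l-l_0)-q=n+q$. In both cases $l\ge q$.
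\end{proof}

\begin{proposition}\label{P:long}
Let $G$ be of type $B_3$ or $G_2$, $V=V(\omega_\alpha)$ and $\gamma=\omega_\alpha-\alpha-\beta$. Then $V$ does not have constant rank.
\end{proposition}
\begin{proof}
We have $\la\lambda,\check\beta\ra=q-1$, so $q\ge1$. Suppose that the rank is constant.

\emph{Type $B_3$.} Number the simple roots so that $\beta=\alpha_2$ and $\alpha=\alpha_3$. For $J=\{1,2\}$, the $\SL_3$-module $V_J\simeq V_J(\omega_2)$ has weights $\gamma+\beta,\gamma,\gamma-\alpha_1$. For $w\in V_J$ and $u\in V_J(\mu_1\omega_1)$, let $w^q\cdot u\in V_J(\mu)$ be the Cartan product. The expression $\varphi(w)(w^q\cdot u)$ defines an $\SL_3$-morphism
\[
V_J((q+1)\omega_2)\otimes V_J(\mu_1\omega_1)\to V_J((\mu_1+1)\omega_1+(q-1)\omega_2),
\]
which is zero by Pieri's rule. Take $w=v_{\gamma-\alpha_1}$ and $u$ of highest weight. The Cartan product is non-zero, so $K_w$ has the weight $\mu-q\beta-q\alpha_1$.

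Put $v=v_{\gamma-\alpha}$. It has the same height as $w$, so by Lemma~\ref{L:graded} the space $K_v$ has a weight of height $\height\mu-2q$. The vector $v$ is killed by $e_\beta$ and by every $e_\delta$ such that $\delta$ involves $\alpha_1$. These operators preserve $K_v$, so they kill a weight vector of $K_v$ of maximal height. This vector therefore lies in $V_{\{2,3\}}(\mu)$. By Lemma~\ref{L:heis} for $G_{\{2,3\}}$, its height is at most $\height\mu-3q$. This is a contradiction.

\emph{Type $G_2$.} Here $\gamma=\alpha$. We compare $K_{v_\alpha}$ and $K_{v_0}$ in $\beta$-depth $q$, where they must have the same dimension. For $0\le j\le m$, formula \eqref{eq:pres} gives
\[
\dim V(\mu)_{\mu-q\beta-j\alpha}=\dim\cU(\fn^-)_{-q\beta-j\alpha}>\dim V(\lambda)_{\lambda-q\beta-j\alpha}.
\]
So $K_{v_\alpha}$ has dimension at least $m+1$ in depth $q$.

The space $K_{v_0}$ is a module over the subalgebra $\fsl_3$ defined by the long roots, whose raising operators decrease the $\beta$-depth. By Lemma~\ref{L:heis}, its highest weight vectors have depth at least $q$. Hence $K_{v_0}$ vanishes in smaller depth, and its part of depth $q$ consists of highest weight vectors. By the same lemma, $\valpha$ acts on this part with simple eigenvalues of the form $m-q-2n$, $n\ge0$. The reflection $s_\alpha$ preserves $\bC v_0$ and the depth, so these eigenvalues are symmetric about $0$. There are at most $\max(0,m-q+1)\le m$ of them, a contradiction.
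\end{proof}

\subsubsection{Two more configurations in type $G_2$}
In the next two proofs we grade by $\beta$-depth, put $M=V(\mu)$, and use \S\ref{ss:sl2} for $\SL_2(\alpha)$. Thus $M[0]=S^m$ and $\fg_{-1}=S^3$.

\begin{proposition}\label{P:adj}
Let $G$ be of type $G_2$, $V=\fg$ and $\gamma=\alpha+\beta$. Then $V$ does not have constant rank.
\end{proposition}
\begin{proof}
Suppose that it does. By Lemma~\ref{L:key}, the second transvectant $\tau\colon V[1]=S^3\to\Hom(S^m,S^{m-1})$ has constant rank. So $m=3p+1$ with $p\ge1$, by Proposition~\ref{P:sl2}. Put $j=q+1$. We apply Lemma~\ref{L:diff} with $\alpha_i=\beta$ and $\theta=2\alpha+\beta$. Since $\check\theta=2\valpha+3\check\beta$, we have
\[
s=j+2p+1.
\]

The ring $R$ is freely generated by $R_1=S^3$ and an $\SL_2(\alpha)$-invariant of degree two. We identify $v\in V[1]$ with $A_v\in R_1$. Let
\[
\chi\colon R_j\otimes S^m\to S^{3j+m}
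\]
send that invariant to zero and multiply binary forms. It is the projection onto the top summand, which has multiplicity one. By \eqref{eq:pres}, $M[j]$ is isomorphic to the quotient of $\cU(\fg_{<0})_{-j}\otimes S^m\simeq R_j\otimes S^m$ by this summand. Hence $M[j]=\ker\chi$.

For $v\in S^3$, let $\widehat K_v\subset R_j\otimes S^m$ be the kernel of the operator on the right of \eqref{eq:diff}. Then
\[
\dim(K_v\cap M[j])=\dim\widehat K_v-\dim\chi(\widehat K_v).
\]
Let $v$ be a cubic with distinct roots. Such cubics form a dense orbit in $\bP(S^3)$, so $\dim\widehat K_{x^3}\ge\dim\widehat K_v$. To contradict Lemma~\ref{L:graded}, it suffices to show that
\begin{equation}\label{eq:bounds}
\dim\chi(\widehat K_{x^3})\le3j+2,\qquad\dim\chi(\widehat K_v)\ge3j+3.
\end{equation}

For the first bound put $A=A_{x^3}$, and write a non-zero weight vector of $\widehat K_{x^3}$ as $A^lF$, with $F$ not divisible by $A$. The equation gives $(l-s)\sigma(\nabla A\otimes F)\equiv0$ modulo $A$, and $l\le j<s$. So, modulo $A$, the function $F$ takes values in $\ker\tau(x^3)=\la x^m,x^{m-1}y\ra$. Hence the $h$-weight of $A^lF$ is at least $m-2-3j$. The module $S^{3j+m}$ has exactly $3j+2$ weights in this range.

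For the second bound let $u\in\ker\tau(v)$. The operator $\sigma\nabla$ kills the rational function $A_v^{j-s}u$ and commutes with $\fsl_2(\alpha)$. The operator in \eqref{eq:diff} equals $A_v^{s+1}\circ\sigma\nabla\circ A_v^{-s}$. If $Z\in\cU(\fsl_2)$ has order at most $j$, then $A_v^s\,Z(A_v^{j-s}u)$ is a polynomial of degree $j$, so it lies in $\widehat K_v$. Therefore $\chi(\widehat K_v)\supset v^s\mathcal W$, where
\[
\mathcal W=\cU(\fsl_2)_{\le j}\,\mathcal W_0,\qquad \mathcal W_0=v^{-2p-1}\ker\tau(v)
\]
are spaces of homogeneous rational functions of $x,y$ of degree $-3p-2$.

By \eqref{eq:Q}, a non-zero element of $\ker\tau(v)$ vanishes to order $0$ or $2p+1$ at each root $\zeta$ of $v$. Both orders occur, since the kernel has dimension two. Hence the functions of $\mathcal W_0$ that are regular at $\zeta$ form a line $\bC F_\zeta$. All the others have a pole of order $2p+1$ at $\zeta$. Let $F'_\zeta$ be one of them.

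Choose $0\ne Z_\zeta\in\fsl_2$ whose vector field on $\bP^1$ vanishes at the other two roots. It does not increase pole orders there, and it raises a positive pole order at $\zeta$ by exactly one. So the $3j$ functions $Z_\zeta^lF'_\zeta$, $1\le l\le j$, are linearly independent modulo functions with poles of order at most $2p+1$.

The space $\mathcal W_0+\bC Z_\zeta F_\zeta\subset\mathcal W$ consists of functions of the latter kind, and it has dimension three. Indeed, $Z_\zeta F_\zeta$ is regular at $\zeta$, so if it lay in $\mathcal W_0$, then $F_\zeta$ would be an eigenvector of $Z_\zeta$. In coordinates where the other two roots are $x=0$ and $y=0$, it would be a multiple of $x^ay^b$ with $a,b\in\{0,-2p-1\}$ and $a+b=-3p-2$. This is impossible for $p\ge1$. This proves \eqref{eq:bounds}.
\end{proof}

\begin{proposition}\label{P:zero}
Let $G$ be of type $G_2$, $V=V(\omega_\alpha)$ and $\gamma=0$. If $V$ has constant rank, then $\mu=2\omega_\alpha$.
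\end{proposition}
\begin{proof}
We have $V[1]=S^2$ and $V[2]=S^1$. By Lemma~\ref{L:key} and Proposition~\ref{P:sl2}, the integer $m$ is even and positive. We may assume that $V[1]$ acts on $M[0]=S^m$ as $\fsl_2$, with $v_0$ acting as $h$.

All $h$-weights of $M[1]$ are odd, and $\varphi(v_\alpha)$ raises them by two. So the dimension of its kernel on $M[1]$ is at least the multiplicity of the weight $1$, which is the number of irreducible summands of $M[1]$. By \eqref{eq:c}, this number is $\min(4,m+1)$ if $q>0$, and one less if $q=0$. It is at least three unless $(m,q)=(2,0)$. By Lemma~\ref{L:graded}, it suffices to show that $\Phi=\varphi(v_0)$ has kernel of dimension at most two on $M[1]$.

The long root vectors $x^3,y^3\in\fg_{-1}$ commute with $\Phi$. So on the subspace $M'=\mathsf a(\la x^3,y^3\ra\otimes S^m)$ the operator $\Phi$ is induced by $1\otimes h$, and its kernel has dimension at most two. We show that $\Phi$ is bijective on $M[1]/M'$.

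Normalize the form by $(\alpha,\alpha)=2$. For $w\in V[2]$ and $u\in S^m$ put
\[
\Psi(w\otimes u)=\mathsf b(\varphi(w)u)=\sum_tY_t\otimes\varphi(X_tw)u.
\]
Let $Y_+=x^2y$ and $Y_-=xy^2$ be the short root vectors of $\fg_{-1}$, and let $X_\pm$ be the dual root vectors. Since $X_\pm Y_\pm v_0=2v_0$, the coefficient of $Y_\pm$ in $\Psi(Y_\pm v_0\otimes u)$ is $2hu$. The map $\Psi$ comes from an equivariant map $S^1\to S^3\otimes\fsl_2$, which is unique up to a scalar. After rescaling the identification $V[2]=S^1$, we therefore have
\[
\Psi(w\otimes u)=2(-wx^2\otimes fu+wxy\otimes hu+wy^2\otimes eu),\qquad Y_+v_0=x,\quad Y_-v_0=y.
\]

By \eqref{eq:c}, the operator $\mathsf{ba}$ acts on the summands $S^{m+1}$ and $S^{m-1}$ by $m+3q+3$ and $2m+3q+4$. Let $\Sigma$ be the endomorphism of $S^1\otimes S^m$ with these two eigenvalues. Since $\mathsf b$ is injective, $\varphi(w)u=\mathsf a\Psi\Sigma^{-1}(w\otimes u)$.

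Let $\overline\Psi$ be $\Psi$ modulo $\la x^3,y^3\ra\otimes S^m$. In the bases $(x,y)$ and $(Y_+,Y_-)$, with $C=3m+6q+3$,
\[
\overline\Psi=2\begin{pmatrix}h&-f\\ e&h\end{pmatrix},\qquad
\Sigma=\frac{C+3}2-\begin{pmatrix}h/2&f\\ e&-h/2\end{pmatrix}.
\]
By equivariance, $\Phi(Y_\pm u)=Y_\pm hu-\varphi(Y_\pm v_0)u$. So on $M[1]/M'$, which is a quotient of $\la Y_+,Y_-\ra\otimes S^m$, the operator $\Phi$ is induced by $1\otimes h-\overline\Psi\Sigma^{-1}$. It remains to see that $(1\otimes h)\Sigma-\overline\Psi$ is invertible. On the space of total weight $n$, which is odd, this operator is
\[
\begin{pmatrix}\frac12(n-1)(C-n)&-(n-3)f\\ -(n+3)e&\frac12(n+1)(C+n)\end{pmatrix}.
\]
If $n=\pm(m+1)$, the space is a line and the operator is $\pm m(C-m-1)/2\ne0$. If $|n|\le m-1$, then $fe$ acts on the first component by $((m+1)^2-n^2)/4$, and four times the determinant is
\[
(n^2-1)\big(C^2-(m+1)^2\big)+8\big((m+1)^2-n^2\big)>0.\qedhere
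\]
\end{proof}

\begin{proof}[Proof of the direct implication in Theorem~\ref{T:main}]
By Lemma~\ref{L:key}, $V=V(\nu)$ is irreducible. Put $k=\height(\nu-\gamma)$. If $k=0$ we are in case (a), so let $k\ge1$.

Twice the height is the weight for a principal $\fsl_2$-subalgebra. As observed by Dynkin, it follows that the dimensions of the pieces of $V$ of non-negative height do not increase with the height. Since $\height\gamma\ge0$, Lemma~\ref{L:key} shows that for $0\le j\le k$ there is exactly one weight $\gamma_j$ of height $\height\nu-j$. We have $\gamma_0=\nu$, $\gamma_k=\gamma$, and $\gamma_j=\gamma_{j-1}-\alpha_{i_j}$ for certain nodes $i_j$. Moreover:
\begin{equation}\label{eq:star}
\text{if $j<k$ and $\gamma_j-\alpha_i$ is a weight, for instance if $\la\gamma_j,\valpha_i\ra>0$, then $i=i_{j+1}$.}
\end{equation}
For $j=0$ this says that $\nu$ is a multiple of $\omega_{i_1}$. So $(i_1)$ is a tail, and only one simple factor of $G$ acts non-trivially on $V$. By Lemma~\ref{L:key}(2) we may replace $G$ by this factor. Let $l\le k$ be maximal such that $(i_1,\dots,i_l)$ is a tail, and let $d$ be its index.

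Suppose that $l=k$. For $J=\{i_k\}$, the module $V_J$ has highest weight $\gamma_{k-1}$. By \eqref{eq:tail} it is $S^d$, acting on $S^{\mu_{i_k}}$ by the first transvectant. By Lemma~\ref{L:key}(2) and Proposition~\ref{P:sl2}, $\mu_{i_k}$ is a positive multiple of $d$. This is case (b).

Suppose that $l<k$. Let $\mathcal N$ be the set of neighbours of $i_l$ outside the tail. By \eqref{eq:tail},
\[
\gamma_l=(d-2)\omega_{i_l}+\sum_{i\in\mathcal N}|\la\alpha_{i_l},\valpha_i\ra|\,\omega_i.
\]

\emph{Assume $d\ge2$.} Then $\gamma_l-\alpha_{i_l}=\gamma_{l-1}-2\alpha_{i_l}$ is a weight, so \eqref{eq:star} gives $i_{l+1}=i_l$ and $\mathcal N=\emptyset$. The tail is the whole diagram, and there are three possibilities.
\begin{itemize}
\item $l=1$. Then $G=\SL_2$ and $2\le k\le d/2$, contrary to Proposition~\ref{P:sl2}.
\item $l\ge2$ and $d=2$. Then $\gamma_l=0$, so $\height\gamma<0$, which is excluded.
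\item $l=2$ and $d=3$. Then $V$ is the adjoint representation of $G_2$. It has two weights of height $1=\height\nu-4$, so $k=3$ and $\gamma=\alpha+\beta$. This contradicts Proposition~\ref{P:adj}.
\end{itemize}

\emph{Assume $d=1$.} Since $\height\gamma_l>0$, the set $\mathcal N$ is not empty, and \eqref{eq:star} gives $\mathcal N=\{i_{l+1}\}$. By maximality of $l$, the root $\alpha_{i_{l+1}}$ is longer than $\alpha_{i_l}$.

If the bond between them is triple, then $V$ is the $7$-dimensional representation of $G_2$ and $\gamma\in\{\alpha,0\}$. By Propositions~\ref{P:long} and~\ref{P:zero} we are in case (c).

If the bond is double, then
\[
\gamma_l=\omega_{i_{l+1}}-\omega_{i_l},\qquad\gamma_{l+1}=\omega_{i_l}-\omega_{i_{l+1}}+\sum_{i'}\omega_{i'},
\]
where $i'$ runs over the other neighbours of $i_{l+1}$. If there is no such neighbour, then $\gamma_{l+1}=-\gamma_l$ has negative height, which is excluded. If $i'$ is one, then \eqref{eq:star} forces $k=l+1$. The set $J=\{i',i_{l+1},i_l\}$ has type $B_3$, and $V_J$ is the spin representation, with highest weight $\gamma_{l-1}$. Lemma~\ref{L:key}(2) now contradicts Proposition~\ref{P:long}.
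\end{proof}

\subsection{The converse implication}

In each of the three cases we construct an embedding of constant rank. Lemma~\ref{L:key} then shows that it is the only embedding up to a scalar. The main case is (b). There we abelianize the Garland--Lepowsky resolution and show that the result is exact away from the origin.

\begin{proof}[Proof of Theorem~\ref{T:res}]
Rename the nodes of the tail $1,\dots,k$. Add a node $0$, joined only to the node $1$, with
\[
\la\alpha_0,\valpha_1\ra=-\nu_1,\qquad\la\alpha_1,\valpha_0\ra=-1.
\]
The new diagram has no cycle, so it defines a symmetrizable Kac--Moody algebra $\tilde\fg$. The $\fg$-module $\tilde\fg_{-1}$ is generated by the highest weight vector $f_0=f_{\alpha_0}$, so it is isomorphic to $V=V(\nu)$. Choose a dominant integral weight $\Lambda$ with
\[
\Lambda_{j-1}=p_j-1\quad(1\le j\le k),\qquad\Lambda_k=0,\qquad\Lambda_i=\mu_i\ \text{ for all other } i,
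\]
and let $E_\bullet$ be the resolution of $L(\Lambda)$ given by Theorem~\ref{T:GL}.

\emph{The first terms.} Put $w_j=s_0s_1\cdots s_{j-1}$. The shortest coset representatives are obtained inductively: from $w$ one passes to $ws_i$ whenever $\la w^{-1}\tilde\omega_0,\valpha_i\ra>0$. Here $\tilde\omega_0$ is the fundamental weight of the new node. For $j\le k$, induction and \eqref{eq:tail} show that $w_j^{-1}\tilde\omega_0=\tilde\omega_0-\alpha_0-\dots-\alpha_{j-1}$, and that $\valpha_j$ is the only simple coroot on which this weight is positive. Hence
\[
E_j=N(w_j\cdot\Lambda)\qquad(0\le j\le k+1).
\]
For $1\le j\le k$ we have $\la\alpha_j,\valpha_{j-1}\ra=-1$. So $w_j\alpha_j=\alpha_0+\dots+\alpha_j$ for $j\le k$, and
\begin{equation}\label{eq:steps}
w_{j+1}\cdot\Lambda=w_j\cdot\Lambda-(\Lambda_j+1)(\alpha_0+\dots+\alpha_j).
\end{equation}
The root $\alpha_0+\dots+\alpha_j$ restricts to $-\gamma_j$. Therefore $w_k\cdot\Lambda$ restricts to $\bar\Lambda+\sum_{j=1}^kp_j\gamma_{j-1}$, which is $\mu$ by \eqref{eq:tail}. It follows that $w_j\cdot\Lambda$ restricts to $\mu^j$ for $j\le k$, and to $\lambda$ for $j=k+1$. In particular these weights are dominant.

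\emph{Exactness.} Each $\xi\in V^*=\tilde\fg_{-1}^*$ extends by zero to a character of $\fv$. The modules $E_j$ are free over $\cU(\fv)$, so the complex
\[
E_\bullet(\xi)=\bC_\xi\otimes_{\cU(\fv)}E_\bullet
\]
computes the Lie algebra homology $\mathrm H_\bullet(\fv,L(\Lambda)\otimes\bC_{-\xi})$. We claim that it is exact in all degrees, including degree zero, when $\xi\ne0$.

These complexes depend $G$-equivariantly on $\xi$, and the orbit of $f_0$ spans $V$. So we may assume $\xi(f_0)\ne0$. The element $f_0$ acts locally nilpotently on $\fv$ and on $L(\Lambda)$. Hence it acts on the standard complex $\bigwedge^\bullet\fv\otimes L(\Lambda)\otimes\bC_{-\xi}$ as $-\xi(f_0)$ plus a locally nilpotent operator, and this action is bijective. By Cartan's formula, every element of $\fv$ acts by zero on homology. So the homology vanishes.

\emph{Conclusion.} For $\xi\ne0$ we have obtained an exact sequence
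\[
V(\lambda)\to V(\mu)\to V(\mu^{k-1})\to\dots\to V(\mu^0)\to0.
\]
By \eqref{eq:steps}, its maps are equivariant homogeneous polynomials in $\xi$ of degrees $1,p_k,\dots,p_1$. The first map is not zero. Indeed, all weights of $E_{k+2}$ are strictly lower than $w_{k+1}\cdot\Lambda$. So the generator of $E_{k+1}$ is not a boundary, and it has non-zero image in $\tilde\fg_{-1}\otimes V(\mu)\subset E_k$.

Now transpose the sequence and twist the action by a Chevalley involution, which turns every module into its dual. The result is the complex of Theorem~\ref{T:res}. It is exact on each fibre, and its last map comes from an embedding $V\hookrightarrow\Hom(V(\mu),V(\lambda))$.
\end{proof}

\begin{proof}[Proof of the converse implication in Theorem~\ref{T:main}]
In case (a), the Borel--Weil theorem realizes the Cartan product as multiplication of sections of line bundles on the flag variety. So every non-zero $v$ acts injectively, as noted in \cite{LM}. Case (b) follows from Theorem~\ref{T:res}.

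In case (c) we may assume $G=G_2$, since the other factors only tensor the matrices with an identity matrix. Let $L_v\in\mathfrak{so}(V)$ be the octonionic cross product with $v$. It satisfies $L_v^2u=(v,u)v-(v,v)u$. Letting $L_v$ act as a derivation on $\Sym^2V=V(2\nu)\oplus\bC$, we get an embedding $V\hookrightarrow\End(V(2\nu))$.

If $(v,v)\ne0$, then $L_v$ is diagonalizable with eigenvalues $0,c,c,c,-c,-c,-c$, where $c\ne0$. Its kernel on $\Sym^2V$ has dimension $1+9=10$.

If $v\ne0$ is isotropic, it is conjugate to $v_\nu$. The kernel of $L_{v_\nu}$ is spanned by $v_{2\alpha+\beta},v_{\alpha+\beta},v_\alpha$, its square has rank one, and its cube is zero. So $L_v$ has Jordan type $(3,2,2)$. For an $\fsl_2$-triple containing $L_v$ we have $V=S^2\oplus S^1\oplus S^1$, and
\[
\Sym^2V=(S^4\oplus S^0)\oplus(S^3\oplus S^1)^{\oplus2}\oplus(S^2)^{\oplus3}\oplus S^0.
\]
There are ten summands, so the kernel again has dimension $10$. In both cases $L_v$ kills the invariant quadric, and its rank on $V(2\nu)$ is $27-9=18$.
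\end{proof}

\section{Remarks and questions}\label{S:rem}

\subsection{The list of tails}\label{ss:list}
In Bourbaki's numbering, the tails with $k\ge2$ are the initial segments of the paths below, with $\nu$ the fundamental weight of the first node. The index is $1$, except for a complete path carrying a subscript, where it equals the subscript.
\[
\begin{array}{ll@{\qquad}ll}
A_n&(1,\dots,n),\ (n,\dots,1)&E_n&(1,3,4),\ (2,4),\ (n,n-1,\dots,4)\\
B_n&(1,\dots,n)_2&F_4&(1,2,3)_2,\ (4,3)\\
C_n&(1,\dots,n-1),\ (n,n-1)_2&G_2&(2,1)_3\\
D_n&(1,\dots,n-2),\ (n-1,n-2),\ (n,n-2)&&
\end{array}
\]
Here are three instances of Theorem~\ref{T:res}.
\[
\begin{array}{c|c|c|c|c|c|c}
G&\nu&\mu&\lambda&\dim V&\text{size}&\text{corank}\\ \hline
\SL_3&2\omega_1&2\omega_1+\omega_2&2\omega_1+2\omega_2&6&27\times15&3\\
G_2&\omega_2&3\omega_1&4\omega_1&14&182\times77&13\\
E_8&\omega_8&\omega_7&\omega_6&248&2450240\times30380&247
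\end{array}
\]

\subsection{The case of $\SL_2$}
Every tail has length one, and we obtain the statement predicted in \cite[\S4.4]{BFF}.

\begin{corollary}\label{C:sl2}
Let $0\le k\le m\le n$. The summand $S^{n-m+2k}\subset\Hom(S^m,S^n)$ has constant rank if and only if $k=0$, or $k=1$ and $n-m+2$ divides $m$.
\end{corollary}

\subsection{Orthogonal groups}
Let $V=\bC^N$, $N\ge3$, be the natural representation of $\operatorname{Spin}_N$, with non-zero weights $\pm\varepsilon_1,\dots,\pm\varepsilon_n$. The action on $\bP(V)$ is not transitive. Nevertheless, by Theorem~\ref{T:main}, an embedding $V\subset\Hom(V(\mu),V(\lambda))$ has constant rank with exactly two exceptions. One is $N=2n$ and $\lambda=\mu\pm\varepsilon_n$. The other is $N=2n+1$ and $\lambda=\mu$ with $\mu_n$ odd.

\subsection{PRV components}
It is asked in \cite[\S4.3]{BFF} which PRV components have constant rank, and it is pointed out there that the answer might depend on the chosen copy of a repeated summand. By Lemma~\ref{L:key}, no copy of a repeated summand has constant rank. Theorem~\ref{T:main} decides the question for every summand from the three highest weights alone.

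\subsection{Further questions}
Our arguments need $V_1$ and $V_2$ to be irreducible. They do not address the other half of \cite[Question 4]{LM}, which concerns spaces of bounded rank. The bundles that we obtain also remain to be studied.

\begin{question}
Which of the kernel, image and cokernel bundles attached to the spaces of Theorem~\ref{T:main} are stable? Does the sporadic space on $\bP^6$ have deformations of constant rank that are not $G_2$-equivariant?
\end{question}

\end{document}
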